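\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RR}{\mathsf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Nm}{\operatorname{Nm}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Periodicity and orders of the negative poles\\ of Witten zeta functions}
\author{Claude}
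\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the poles of the Witten zeta function of every simple Lie algebra are eventually periodic. With finitely many exceptions they are, with multiplicity, the negative zeros of $\Theta(e^{i\pi s})$ for a product $\Theta$ of cyclotomic polynomials.

For the classical types we determine almost all of $\Theta$ as the rank grows. Let $N$ be the number of positive roots. Outside short ranges of denominators, every sufficiently negative rational number with denominator $D$ is a pole of order exactly $\lfloor N/D\rfloor$. The poles have density asymptotic to $N^2/2$, which is the largest value allowed by the candidate hyperplanes. Pole orders are unbounded in each classical family, and for $\mathrm{SU}(4m+2)$ they reach $m$. The proofs combine a finite reduction of chamber integrals, a separation of terms by large primes, and the divergence of a positive integral.
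\end{abstract}

\section{Introduction}
Meromorphic continuation gives a list of candidate poles for a Witten zeta function and an upper bound for each order. The true order depends on sums of periods and lower-rank zeta values, and these sums sometimes cancel. All but finitely many candidates lie on the negative real axis. We show that there the true order is eventually periodic, and that in large classical rank almost no cancellation occurs.

Fix an irreducible reduced crystallographic root system $\Phi$ of rank $r\geq2$, with Weyl group $W$. Regard its $N$ positive coroots as linear forms on the real weight space, and use the simple coroots as coordinates, $x_i=\beta_i(x)$. Let $\Delta(x)$ be the product of the positive coroots. With $\N=\{1,2,\ldots\}$, we study the meromorphic continuation of
\begin{equation}\label{eq:xi}
 \xi_\Phi(s)=\sum_{m\in\N^r}\Delta(m)^{-s}.
\end{equation}
By Weyl's dimension formula, $\sum_\rho(\dim\rho)^{-s}=\Delta(1,\ldots,1)^s\xi_\Phi(s)$, so the two functions have the same poles. A point of holomorphy counts as a pole of order zero. Fractions are written in lowest terms.

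\begin{theorem}[Periodicity]\label{thm:period}
There is a unique product $\Theta_\Phi(t)$ of cyclotomic polynomials with the following property. For $\Re q<0$, the order of the pole of $\xi_\Phi$ at $q$ is at most the multiplicity of $e^{i\pi q}$ as a root of $\Theta_\Phi$, and equality holds for all but finitely many $q$. The polynomial $\Theta_\Phi$ divides $\prod_{e=1}^{N-1}(t^{2e}-1)$.
\end{theorem}

Thus the order at a sufficiently negative rational number depends only on its denominator $D$ and on the parity of its numerator. It is at most $\lfloor(N-1)/D\rfloor$. In the classical types this bound is usually attained.

\begin{theorem}[Orders in the classical types]\label{thm:orders}
There is an absolute constant $A_0$ with the following property. Let $\Phi$ be $A_r$, $B_r$, $C_r$, or $D_r$, and let $K,D$ be positive integers with
\begin{equation}\label{eq:range}
 A_0K^4r\leq D\leq \frac NK-A_0K^4r.
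\end{equation}
Then all but finitely many negative rational numbers with denominator $D$ are poles of $\xi_\Phi$ of order at least $K$. If also $D\geq N/(K+1)$, the order is exactly $K$.
\end{theorem}

The case $K=1$ shows that every denominator between $A_0r$ and $N-A_0r$ occurs. Since $N\asymp r^2$, the omitted ranges are short.

\begin{corollary}[Density of poles]\label{cor:density}
For every $\Phi$, the number of poles in $[-T,0)$, counted with multiplicity, is $\frac12T\deg\Theta_\Phi+O_\Phi(1)$. In the classical types,
\[
 \deg\Theta_\Phi=N^2\bigl(1+O(r^{-1/5})\bigr).
\]
\end{corollary}

The product in Theorem~\ref{thm:period} has degree $N(N-1)$. The proportion of it lost to cancellation therefore tends to zero. The constant $A_0$ produced by the proof is large, but the underlying criterion also applies in small ranks.

\begin{theorem}[Linear growth of the order]\label{thm:linear}
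For every $m\geq1$, all but finitely many negative rational numbers with denominator $8$ are poles of $\xi_{A_{4m+1}}$ of order at least $m$.
\end{theorem}

No negative pole has order greater than $r-1$, so this rate of growth is optimal up to a constant factor.

\paragraph{Main steps of the proof.}
We do not evaluate individual residues. For $\Re s<0$ we write $\xi_\Phi$ as a series of Laplace integrals whose coefficients are rational functions of $e^{i\pi s}$. A Laurent coefficient of this series is either nonzero far to the left, or it cancels within each of an explicit family of finite sums. This proves Theorem~\ref{thm:period}.

The main difficulty is to exclude the second alternative. At $s=0$ the finite sums are relations among unit fractions. Inserting large primes into these relations isolates a single coefficient, up to diagram symmetry. That coefficient comes from a smaller hyperplane arrangement, and it has a pole whenever a certain positive integral diverges. Lagrange's four-square theorem then supplies arrangements with the required rate of divergence.

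\paragraph{Organization.}
Section~\ref{sec:chambers} develops the chamber reduction, and Section~\ref{sec:period} proves Theorem~\ref{thm:period}. Sections~\ref{sec:primes} and~\ref{sec:criterion} establish the pole criterion and Theorem~\ref{thm:linear}. Section~\ref{sec:flags} proves Theorem~\ref{thm:orders} and Corollary~\ref{cor:density}.

\subsection{Relation to earlier work}
The multivariable continuation is due to Komori, Matsumoto, and Tsumura \cite{KMT}. Matuzas determined its generic polar divisors and flag residues \cite{Generic}. In one variable he treated the first two poles in every type \cite{Leading,Second}. Our starting point is his paper \cite{Shifted}, which finds a shifted positive pole in types $A$ and $D$, double poles for $A_{12}$, $A_{20}$, and $D_8$, and cancellation in types $B$ and $C$.

Negative poles have been studied in ranks two and three; see Romik \cite{Romik} and Au \cite{Au}. Au found congruence patterns in rank two and double poles for $B_3$ and $C_3$. His classes for $A_2$, $B_2$, and $G_2$ are those in which $e^{i\pi q}$ has order $4$, $6$, and $10$, and Theorem~\ref{thm:period} extends this pattern to every type. Au and Onodera \cite{AO} prove holomorphy at the nonpositive integers. To our knowledge, no pole of order greater than two had been exhibited for an irreducible root system.

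Several of our tools are classical. Proposition~\ref{prop:dual} follows the Poisson-summation proof of the functional equation of the Riemann zeta function. Reversing the edges of a cone is the polarization of Varchenko and Lawrence \cite{Varchenko,Lawrence}. Reduction to bounded chambers is standard for hypergeometric integrals \cite{AK}, as is the pairing of opposite unbounded chambers (see \cite[\S2.2]{Sugawara}). Chamber relations were applied to Witten residues in \cite{Second,Shifted}. The convergence conditions of Section~\ref{sec:flags} generalize those for the outer face integrals in \cite{Shifted}. There is also an analogy with Barlet's theorem that monodromy eigenvalues produce poles of complex powers \cite{Barlet}. There one may choose a test form to avoid cancellation, whereas \eqref{eq:xi} offers no such choice.

\section{Chamber reduction and notation}\label{sec:chambers}
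Put $I=\{1,\ldots,r\}$ and $C_0=\{x:x_i>0\text{ for all }i\}$. For $S\subseteq I$, let $N(S)$ count the positive coroots whose support meets $S$, and let $N_S$ count those whose support lies in $S$. Let $\theta$ be the highest coroot.

\subsection{The analytic input}
We quote one result on root-system zeta functions \cite[Theorem 2.7]{Generic}. Give each positive coroot $\beta$ in \eqref{eq:xi} its own exponent $s_\beta$. The series then continues meromorphically in all the exponents, and its polar divisor lies in the hyperplanes
\[
 \sum_{\operatorname{supp}\beta\cap S\ne\varnothing}s_\beta=|S|-\ell,
 \qquad \varnothing\ne S\subseteq I,\quad \ell\in\Z_{\geq0}.
\]
Hence, for fixed $s\notin\Q$, the function
\begin{equation}\label{eq:Z}
 Z(s,z)=\sum_{m\in\N^r}\Delta(m)^{-s}\theta(m)^{-z}
\end{equation}
continues meromorphically in $z$, is holomorphic at $z=0$, and has the value $\xi_\Phi(s)$ there.

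\subsection{The reduction operator}
Let $\mathcal A$ be a finite arrangement of linear hyperplanes in a real space $U$ of dimension $k$, all of whose chambers are simplicial cones. Weyl arrangements and their restrictions to flats have this property. Attach a variable $t_H$ to each hyperplane. For a flat $X$ and chambers $C,C'$, put
\[
 t_X=\prod_{H\not\supseteq X}t_H,\qquad
 t(C,C')=\prod_{H\text{ separates }C,C'}t_H.
\]
The symbol $t_H$ will always mean the variable, and $t_X$ the product.

Fix $\mu\in U^*$, and let $C$ be a chamber with generators $v_1,\ldots,v_k$. Let $C^\mu$ be the cone obtained by reversing each generator with $\mu(v_j)\leq0$, and let $d(C)$ be the number of reversals. This cone is bounded by the walls of $C$, so it is tiled by chambers. On formal combinations of chambers define
\begin{equation}\label{eq:R}
 \RR_\mu[C]=(-1)^{d(C)}\sum_{C'\subseteq C^\mu}t(C,C')[C'].
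\end{equation}
A chamber is \emph{positive} if $\mu(v_j)>0$ for all $j$, and \emph{nonnegative} if $\mu(v_j)\geq0$ for all $j$. The \emph{null flat} of a nonnegative chamber is the span of its face $\overline C\cap\ker\mu$. Every chamber on the right of \eqref{eq:R} is nonnegative, and positive chambers are fixed by $\RR_\mu$.

\begin{lemma}[Reduction to positive chambers]\label{lem:reduction}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The powers of $\RR_\mu$ converge, as formal power series in the $t_H$, to a projection $\Pi_\mu$ onto the span of the positive chambers.
\item If $C$ is nonnegative with null flat $X\ne0$, then $\RR_\mu^2[C]-t_X^2[C]$ is a combination of nonnegative chambers whose null flats are strictly contained in $X$.
\item The entries of $\Pi_\mu$ lie in $\Q(t_H)$. Each is a sum of polynomials divided by products $\prod_j(1-t_{X_j}^2)$ over strict chains of nonzero flats in $\ker\mu$. If the $t_H$ are complex numbers with $t_X^2\ne1$ for all such flats, then every linear functional $\Lambda$ with $\Lambda\RR_\mu=\Lambda$ satisfies $\Lambda=\Lambda\Pi_\mu$.
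\end{enumerate}
\end{lemma}
\begin{proof}
If $C$ is not positive, then $C\not\subseteq C^\mu$. Every coefficient in $\RR_\mu[C]$ then has positive degree, which gives (a).

For (b), let $F=\overline C\cap\ker\mu$. Then $\overline{C^\mu}\cap\ker\mu=-F$, so each chamber in $C^\mu$ meets $\ker\mu$ in a face of $-F$. Near a relative interior point of $-F$, the cone $C^\mu$ agrees with $C+X$, which is a single chamber for the hyperplanes containing $X$. Hence exactly one chamber $C^*\subseteq C^\mu$ has all of $-F$ as a face. It is separated from $C$ by exactly the hyperplanes not containing $X$. Thus $t(C,C^*)=t_X$ and $C^{**}=C$, and (b) follows.

We have $\Pi_\mu\RR_\mu=\Pi_\mu$. By (b), $(1-t_X^2)\Pi_\mu[C]$ is therefore a polynomial combination of the images of chambers with smaller null flats. Induction on $X$ gives the stated denominators for nonnegative chambers, and one application of $\RR_\mu$ handles the others. The same induction shows that $\Lambda-\Lambda\Pi_\mu$, which vanishes on positive chambers, is zero.
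\end{proof}

For a positive chamber $B$, define $c_B(\mu)$ by
\begin{equation}\label{eq:c}
 \Pi_\mu\sum_C[C]=\sum_{B\text{ positive}}c_B(\mu)[B].
\end{equation}
This rational function depends on $\mu$ only through the signs of $\mu$ on the finitely many rays of $\mathcal A$.

\subsection{Restriction to a wall}
Let $k\geq2$ and $H\in\mathcal A$. Give each hyperplane of the restricted arrangement on $H$ the product of the variables of the hyperplanes that cut it out. If $H$ is a wall of $C$, write $C^H$ for the corresponding facet.

\begin{lemma}[Wall factorization]\label{lem:wall}
Let $H=\ker\alpha$ be a wall of the positive chamber $B$, with $\alpha>0$ on $B$. For all sufficiently large $T$,
\[
 c_B(\mu+T\alpha)=(1-t_H)\,c_{B^H}(\mu|_H).
\]
\end{lemma}
\begin{proof}
Put $\mu'=\mu+T\alpha$, with $T$ so large that $\mu'$ has the sign of $\alpha$ on every ray outside $H$. Then every cone $C^{\mu'}$ lies in $\{\alpha\geq0\}$. Define $\partial[C]=0$ if $H$ is not a wall of $C$. Otherwise put $\partial[C]=[C^H]$ if $\alpha>0$ on $C$, and $\partial[C]=-t_H[C^H]$ if $\alpha<0$ on $C$.

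We claim that $\partial\RR_{\mu'}=\RR_{\mu|_H}\partial$. If $H$ is not a wall of $C$, the closure of $C^{\mu'}$ meets $H$ in dimension less than $k-1$, so both sides annihilate $[C]$. Suppose $H$ is a wall of $C$. The chambers in $C^{\mu'}$ with wall $H$ correspond bijectively to the chambers in $(C^H)^{\mu|_H}$. A hyperplane other than $H$ separates two chambers with wall $H$ exactly when it separates their facets. If $\alpha<0$ on $C$, there is one further reversal and one further separating hyperplane, which give the factor $-t_H$. This proves the claim.

Taking limits of powers gives $\partial\Pi_{\mu'}=\Pi_{\mu|_H}\partial$. Also $\partial\sum_C[C]$ is $1-t_H$ times the sum of all chambers in $H$. Every positive chamber lies in $\{\alpha>0\}$, so comparing coefficients of $[B^H]$ proves the lemma.
\end{proof}

\subsection{Integral conventions}
Choose forms $\alpha_H$ with kernel $H$ and real exponents $s_H$. Put
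\[
 f=\prod_H|\alpha_H|^{-s_H},\qquad \sigma=\sum_Hs_H,\qquad t_H=e^{i\pi s_H},
 \qquad L_C(z)=\int_Cf(x)e^{-z(x)}\dd x.
\]
Here $z$ is a complex linear form whose values $z_j=z(v_j)$ on the generators of $C$ have positive real part. We extend $L_C$ linearly to combinations of chambers. Let $\Sph$ be a unit sphere in $U$, with the measure given by polar coordinates. Powers of $z$ use the principal branch.

\begin{lemma}[Rotation of a chamber]\label{lem:rotation}
Suppose all $s_H<0$. Then $L_C$ extends holomorphically to the domain $z_j\ne0$, $-\pi/2<\arg z_j<3\pi/2$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\phi_j\in[0,\pi]$ and $\tilde z_j=\Re(e^{-i\phi_j}z_j)>0$ for all $j$, then $|L_C(z)|\leq L_C(\tilde z)$.
\item If all $\Im z_j>0$, then
\[
 L_C(z)=e^{i\pi(\sigma-k)/2}L_C(-iz)=\Gamma(k-\sigma)\int_{C\cap\Sph}fz^{\sigma-k}.
\]
\item If $\Re z_j>0$ when $\mu(v_j)>0$, and $\Re z_j<0$ otherwise, then $L_C(z)=L_{\RR_\mu[C]}(z)$. The integrals on the right converge absolutely.
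\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=\sum x_jv_j$, and choose the sign of each $\alpha_H$ so that its coefficients are nonnegative. Integrate $x_j$ along $e^{-i\phi_j}\R_{>0}$, with $\phi_j$ as in (a). Each $\alpha_H$ then takes values in the closed lower half-plane, where we use arguments in $[-\pi,0]$. By Cauchy's theorem, applied to one variable at a time, the integral is independent of the admissible $\phi_j$. This gives the continuation, and the triangle inequality gives (a).

Taking all $\phi_j=\pi/2$ gives (b). For (c), take $\phi_j=\pi$ on the reversed generators and $\phi_j=0$ on the others. The contour becomes $C^\mu$ with orientation $(-1)^{d(C)}$, and each negative form $\alpha_H$ contributes the phase $t_H$.
\end{proof}

\begin{lemma}[The sum of all chamber periods]\label{lem:slice}
Allow the $s_H$ to have either sign. Suppose that $\mu\ne0$, $\sigma<k$, and $t_X^2\ne1$ for every nonzero flat $X$. If $F=f|\mu|^{\sigma-k}$ is integrable on $\Sph$, then
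\begin{equation}\label{eq:slice}
 \frac{1+e^{i\pi(\sigma-k)}}2\int_{\Sph}F=\sum_{B\text{ positive}}c_B(\mu)\int_{B\cap\Sph}F.
\end{equation}
\end{lemma}
\begin{proof}
The hypotheses imply that $f$ is integrable on $\Sph$. Fix $C$, let $\eta$ be the form with all $\eta(v_j)=1$, and put $z=\mu+\delta\eta$, where $\arg\delta=3\pi/4$ and $|\delta|$ is small. We claim that
\[
 \int_{C\cap\Sph}fz^{\sigma-k}=(-1)^{d(C)}\sum_{C'\subseteq C^\mu}t(C,C')\int_{C'\cap\Sph}fz^{\sigma-k}.
\]
Replace every $s_H$ by $s_H-\tau$. Lemma~\ref{lem:rotation}(b),(c) gives the identity for large real $\tau$. Both sides are holomorphic for $\Re\tau>0$ and continuous at $\tau=0$, which proves the claim.

Since $\eta$ is real, $|z|\geq|\mu|/\sqrt2$ on $U$. We may therefore let $\delta\to0$ by dominated convergence. It follows that $\Lambda[C]=\int_{C\cap\Sph}f\,(\mu+i0)^{\sigma-k}$ satisfies $\Lambda\RR_\mu=\Lambda$. Apply Lemma~\ref{lem:reduction}(c) to $\sum_C[C]$, and use that $F$ is even.
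\end{proof}

\section{All types: periodicity of the poles}\label{sec:period}
Return to the Weyl arrangement, with all $s_H=s$ and all $t_H=t$. We identify $\mu=\sum\mu_i\beta_i$ with its coordinate vector. For $\mu\in\R_{>0}^r$, write
\[
 c(\mu;t)=c_{C_0}(\mu)\in\Q(t),\qquad L(\mu;s)=\int_{C_0}\Delta(x)^{-s}e^{-\mu(x)}\dd x.
\]
Only finitely many different functions $c(\mu;t)$ occur.

Here $t_X=t^e$, where $e$ counts the positive coroots that do not vanish on $X$. This count increases strictly with $X$. By Lemma~\ref{lem:reduction}(b), the operator $\RR_\mu^2-t^{2e}$ maps nonnegative chambers with count at most $e$ into the span of those with count at most $e-1$. With $\Omega_d(Y)=\prod_{e=1}^d(Y-t^{2e})$, the image of $\Omega_N(\RR_\mu^2)\RR_\mu$ is therefore spanned by positive chambers. Applying $\Pi_\mu$ gives
\begin{equation}\label{eq:Omega}
 \Omega_N(\RR_\mu^2)\RR_\mu=\Omega_N(1)\Pi_\mu.
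\end{equation}
For $\mu\ne0$ all null flats are proper, so $N$ may be replaced by $N-1$. Hence
\begin{equation}\label{eq:denominator}
 c(\mu;t)\prod_{e=1}^{N-1}(1-t^{2e})\in\Z[t].
\end{equation}

\subsection{A series in the left half-plane}
\begin{proposition}[Dual series]\label{prop:dual}
Put $\chi(s)=(2\pi)^{Ns-r}e^{i\pi(r-Ns)/2}$. As meromorphic functions on $\Re s<0$,
\begin{equation}\label{eq:dual}
 \xi_\Phi(s)=\chi(s)\sum_{\mu\in\N^r}c(\mu;e^{i\pi s})L(\mu;s).
\end{equation}
\end{proposition}
\begin{proof}
The sum of the $|L(\mu;s)|$ is at most $\int_{C_0}\Delta^{-\Re s}\prod_i(e^{x_i}-1)^{-1}\dd x$. This is finite because $x_1\cdots x_r$ divides $\Delta$. The right side of \eqref{eq:dual} is therefore meromorphic, and it suffices to treat real irrational $s<0$.

For $j\geq0$, consider
\[
 G_j(\delta)=\sum_{\mu\in\Z^r}L_{\RR_\mu^j[C_0]}(\mu+\delta\theta),
 \qquad 0<|\delta|<\delta_0,\quad -\frac\pi4<\arg\delta-j\pi<\frac{5\pi}4.
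\]
Use the Weyl translates of the fundamental weights as generators, so that $\mu(v)$ and $\theta(v)$ are integers. Choose $\delta_0$ with $\delta_0|\theta(v)|<1/2$ for all of them.

If $v$ is a generator of a chamber occurring in $\RR_\mu^j[C_0]$ and $\mu(v)=0$, then $(-1)^j\theta(v)>0$. This holds for $j=0$. It persists because $\overline{C^\mu}\cap\ker\mu$ is generated by the negatives of the generators of $C$ in $\ker\mu$. Hence every term of $G_j$ lies in the domain of Lemma~\ref{lem:rotation}. In part (a) of that lemma we can arrange $\tilde z(v)\geq|\mu(v)|/2$ when $\mu(v)\ne0$, and $\tilde z(v)\geq|\delta|/2$ otherwise. The series is thus dominated by a constant, depending on $j$, times
\[
 \int_{C_0}\Delta^{-s}\prod_i\left(e^{-|\delta|x_i/2}+\frac2{e^{x_i/2}-1}\right)\dd x.
\]
So $G_j$ is holomorphic and is bounded by a power of $1/|\delta|$.

By Lemma~\ref{lem:rotation}(c), $G_j=G_{j+1}$ where their sectors overlap. They define one function $G$ on the region $0<|\delta|<\delta_0$, $\arg\delta>-\pi/4$ of the logarithmic cover. Let $\mathsf M$ be the operator that increases $\arg\delta$ by $2\pi$. For $|\arg\delta-\pi|<\pi/4$, the function $\mathsf M^lG$ is given by the series for $G_{2l+1}$, whose terms are convergent integrals. Equation~\eqref{eq:Omega} therefore yields
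\[
 \Omega_N(\mathsf M)G=\Omega_N(1)h_0,\qquad
 h_0(\delta)=\sum_{\mu\in\Z^r}L_{\Pi_\mu[C_0]}(\mu+\delta\theta).
\]
Only positive chambers occur in $h_0$, so $h_0$ is holomorphic in the whole disc $|\delta|<\delta_0$. Thus $\Omega_N(\mathsf M)$ annihilates $G-h_0$. Its roots $e^{2\pi ies}$ are distinct, and decomposition into eigenfunctions of $\mathsf M$ gives
\begin{equation}\label{eq:expansion}
 G(\delta)=h_0(\delta)+\sum_{e=1}^N\delta^{es}h_e(\delta)
\end{equation}
with single-valued $h_e$. The growth bound shows that each $h_e$ is meromorphic at zero.

For small $\epsilon>0$, the function $\Delta^{-s}e^{-2\pi\epsilon\theta}$ on $C_0$, extended by zero, is continuous and decays exponentially. By Lemma~\ref{lem:rotation}(b), its Fourier coefficients are the terms of the absolutely convergent series $\chi(s)G_0(i\epsilon)$. Poisson summation gives
\[
 \sum_{m\in\N^r}\Delta(m)^{-s}e^{-2\pi\epsilon\theta(m)}=\chi(s)G(i\epsilon).
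\]
The Mellin transform of the left side is $(2\pi)^{-z}\Gamma(z)Z(s,z)$. By \eqref{eq:Z}, its residue at $z=0$ is $\xi_\Phi(s)$. By \eqref{eq:expansion} and the irrationality of $s$, the same residue is $\chi(s)h_0(0)$. In each term of $h_0(0)$, move the positive chamber to $C_0$ by an element of $W$. The starting chamber then runs through all chambers, and \eqref{eq:c} gives \eqref{eq:dual}.
\end{proof}

\begin{remark}[Type $A_2$]
Here $c(\mu;t)=(1-t)(1-t^2)$ for $\mu_1\ne\mu_2$, and $c(\mu;t)=(1-t)^2(1+t^3)/(1+t^2)$ for $\mu_1=\mu_2$. Hence $\Theta_{A_2}=1+t^2$. At $s=-1/2$, formula~\eqref{eq:dual} gives the known residue $-\zeta(-5/2)/8$.
\end{remark}

\subsection{Cancellation within levels}
For $\mu\in\R_{>0}^r$, let $\Sigma_\mu=C_0\cap\{\mu=1\}$ and put
\[
 M(\mu)=\max_{\Sigma_\mu}\Delta=\max_{C_0}\frac{\Delta}{\mu^N},\qquad \Nm\mu=\mu_1\cdots\mu_r.
\]
The function $\log\Delta$ has negative definite Hessian and tends to $-\infty$ at the boundary of $\Sigma_\mu$. Its maximum is therefore its only critical point on $\Sigma_\mu$, and is nondegenerate. It follows that $M$ is real analytic and strictly decreasing in each $\mu_i$. It is also semialgebraic, by the Tarski--Seidenberg theorem.

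On $\Sigma_\mu$ we have $x_i\leq1/\mu_i$, and $\Sigma_\mu$ contains the point with coordinates $1/(r\mu_i)$. Hence
\begin{equation}\label{eq:M-size}
 r^{-N}\Delta(\mu_1^{-1},\ldots,\mu_r^{-1})\leq M(\mu)\leq\Delta(\mu_1^{-1},\ldots,\mu_r^{-1}).
\end{equation}
In particular,
\begin{equation}\label{eq:M-norm}
 M(\mu)\leq\Delta(1,\ldots,1)/\Nm\mu\qquad(\mu\in\N^r).
\end{equation}
The \emph{levels} $\{\mu\in\N^r:M(\mu)=u\}$ are thus finite, and their values $u$ accumulate only at zero.

Call a bounded function $\gamma:\N^r\to\mathbb C$ \emph{null} if
\begin{equation}\label{eq:null}
 \sum_{M(\mu)=u}\gamma(\mu)L(\mu;-j)=0\qquad\text{for all }u>0\text{ and all integers }j\geq0.
\end{equation}
The numbers $L(\mu;-j)$ are rational, and $L(\mu;0)=1/\Nm\mu$.

\begin{lemma}[Vanishing or eventual nonvanishing]\label{lem:dichotomy}
For bounded $\gamma$, put $\mathcal D_\gamma(s)=\sum_{\mu\in\N^r}\gamma(\mu)L(\mu;s)$. If $\gamma$ is null, then $\mathcal D_\gamma$ is identically zero. Otherwise $\mathcal D_\gamma(s)\ne0$ for all sufficiently negative real $s$.
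\end{lemma}
\begin{proof}
Give $\Sigma_\mu$ the measure $\mathrm dx/\mathrm d\mu$, and let $V_\mu(w)$ be the measure of $\{x\in\Sigma_\mu:\Delta(x)>w\}$. For $\tau>0$, homogeneity gives
\[
 \frac{L(\mu;-\tau)}{\Gamma(r+N\tau)}=\int_{\Sigma_\mu}\Delta^\tau
 =\tau\int_0^{M(\mu)}w^{\tau-1}V_\mu(w)\dd w.
\]
For $0<w<M(\mu)$, the set $\Delta=w$ in $\Sigma_\mu$ is compact and contains no critical point. The flow of $\nabla\Delta/|\nabla\Delta|^2$ then shows that $V_\mu$ is real analytic on this interval. By the analytic Morse lemma, near the upper endpoint $V_\mu$ is $(M(\mu)-w)^{(r-1)/2}$ times a convergent power series in $M(\mu)-w$.

The finite sum $V^u=\sum_{M(\mu)=u}\gamma(\mu)V_\mu$ has the same two properties. If $V^u$ is identically zero, the level $u$ contributes zero for all $\tau>0$, and for $\tau=0$ by continuity. If not, then $V^u(w)\sim a(u-w)^b$ as $w\uparrow u$, for some $a\ne0$ and $b>0$. In that case
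\begin{equation}\label{eq:Watson}
 \tau\int_0^uw^{\tau-1}V^u(w)\dd w\sim a\,\Gamma(b+1)u^{\tau+b}\tau^{-b}\qquad(\tau\to\infty).
\end{equation}
Thus $\gamma$ is null exactly when every $V^u$ vanishes, and then $\mathcal D_\gamma=0$.

Otherwise take the largest $u$ with $V^u\ne0$, and let $u'<u$ be the next value of $M$. The lower levels contribute at most $(u')^{\tau-1}\sum_\mu|\gamma(\mu)|\int_{\Sigma_\mu}\Delta$ for $\tau\geq1$. This is negligible compared with \eqref{eq:Watson}.
\end{proof}

\subsection{The cyclotomic polynomial}
\begin{proof}[Proof of Theorem~\ref{thm:period}]
By \eqref{eq:denominator} and \eqref{eq:dual}, a pole $q$ with $\Re q<0$ can occur only when $\omega=e^{i\pi q}$ is one of finitely many roots of unity. At a root of unity $\omega$, expand
\begin{equation}\label{eq:gamma}
 c(\mu;t)=\sum_j\gamma_j(\mu)(t-\omega)^{-j},\qquad \gamma_j(\mu)\in\Q(\omega).
\end{equation}
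Let $\kappa(\omega)$ be the largest $j\geq1$ for which $\gamma_j$ is not null, or zero if there is none. Near a negative $q$ with $e^{i\pi q}=\omega$, Proposition~\ref{prop:dual} and Lemma~\ref{lem:dichotomy} give
\[
 \frac{\xi_\Phi(s)}{\chi(s)}=\sum_{j=1}^{\kappa(\omega)}\frac{\mathcal D_{\gamma_j}(s)}{(e^{i\pi s}-\omega)^j}+\text{a holomorphic function}.
\]
The order is at most $\kappa(\omega)$. By Lemma~\ref{lem:dichotomy}, it equals $\kappa(\omega)$ when $q$ is sufficiently negative.

A Galois automorphism carries the coefficients \eqref{eq:gamma} at $\omega$ to those at the conjugate root. It preserves the equations \eqref{eq:null}, which have rational coefficients. Hence $\kappa$ is constant on Galois orbits, and $\Theta_\Phi(t)=\prod_\omega(t-\omega)^{\kappa(\omega)}$ is a product of cyclotomic polynomials. The divisibility follows from \eqref{eq:denominator}. Uniqueness holds because each $\omega$ arises from infinitely many negative $q$.
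\end{proof}

A strict chain of nonzero flats in $\ker\mu$ has at most $r-1$ members. Lemma~\ref{lem:reduction}(c) therefore gives the bound $\kappa(\omega)\leq r-1$ mentioned in the introduction.

\section{Classical types: isolation of one coefficient}\label{sec:primes}
A pole of one function $c(\mu;t)$ might cancel against other terms in its level. We now find coefficients for which this cannot happen.

\subsection{Separation by large primes}
For $\iota=(i_1,\ldots,i_j)\in I^j$ and $T\in\R_{>0}^j$, let $\mu^\iota(T)$ be obtained from $\mu$ by multiplying coordinate $i_1$ by $T_1$, then coordinate $i_2$ by $T_2$, and so on. Define
\[
 c(\mu,\iota;t)=\lim_{T_j\to\infty}\cdots\lim_{T_1\to\infty}c(\mu^\iota(T);t).
\]
Each limit is eventually constant, since the relevant signs are those of finitely many polynomials in $T$. Define $\gamma(\mu,\iota)$ in the same way for a coefficient $\gamma$ in \eqref{eq:gamma}.

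Call two elements of $\N^r\times I^j$ \emph{equivalent} if they give the same function $T\mapsto M(\mu^\iota(T))$. Setting $T=(1,\ldots,1)$ shows that the classes are finite.

\begin{lemma}[Prime separation]\label{lem:primes}
Let $\gamma$ be a null coefficient in \eqref{eq:gamma}. For every $j\geq0$ and every equivalence class $\mathcal E\subset\N^r\times I^j$,
\[
 \sum_{(\mu,\iota)\in\mathcal E}\frac{\gamma(\mu,\iota)}{\Nm\mu}=0.
\]
\end{lemma}
\begin{proof}
The function $\gamma$ takes finitely many values. After taking coordinates in a $\Q$-basis of $\Q(\omega)$ and clearing denominators, we may assume they are integers. The case $j=0$ is the equation in \eqref{eq:null} involving $L(\mu;0)$.

Assume the result for $j$, and let $\mathcal E$ be the class of $(\mu,(\iota,i))\in\N^r\times I^{j+1}$. Denote the sum over $\mathcal E$ by $\varrho\in\Q$. For a prime $p$, let $\mathcal E_p\subset\N^r\times I^j$ be the class of $(\mu^{i}(p),\iota)$.

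Every positive coroot other than $\beta_i$ involves a coordinate other than $x_i$. By \eqref{eq:M-size}, $M(\mu^i(p))$ is therefore at least a constant times $1/p$. By \eqref{eq:M-norm}, every $(\lambda,\iota')\in\mathcal E_p$ satisfies $\Nm\lambda\leq Ap$, with $A$ independent of $p$. Suppose $p>A$ and $p\mid\Nm\lambda$. Then $\lambda=(\mu')^{i'}(p)$ for a unique pair $(\mu',i')$, and $\Nm\mu'\leq A$.

There are only finitely many elements $(\mu',(\iota',i'))$ with $\Nm\mu'\leq A$. If one of them is not in $\mathcal E$, its function differs from that of $\mathcal E$ on some line where only $T_{j+1}$ varies. On this line the difference is analytic and semialgebraic, so it has finitely many zeros. Such an element therefore gives a member of $\mathcal E_p$ for only finitely many $p$. Each element of $\mathcal E$ gives a member of $\mathcal E_p$ for every $p$.

For large $p$, the members of $\mathcal E_p$ with $p\mid\Nm\lambda$ thus correspond bijectively to $\mathcal E$, and they satisfy $\gamma(\lambda,\iota')=\gamma(\mu',(\iota',i'))$. The identity for $\mathcal E_p$ now says that $\varrho/p$ has denominator prime to $p$. This holds for all large primes, so $\varrho=0$.
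\end{proof}

\subsection{Rigidity of the highest level}
Write $\one=(1,\ldots,1)$. In types $B$, $C$, and $D$ we number the nodes so that the double edge or the fork is at the end.

\begin{proposition}[Coefficients that cannot cancel]\label{prop:rigid}
Let $\iota$ list the elements of a subset $J\subsetneq I$ without repetition. Suppose either that $\Phi=A_r$, or that $\Phi$ is $B_r$, $C_r$, or $D_r$ with $r\geq5$ and $J$ contains the last four nodes. Then $c(\one,\iota;t)$ has a pole of order at most $\kappa(\omega)$ at every root of unity $\omega$.
\end{proposition}
\begin{proof}
We show that any $(\mu',\iota')$ equivalent to $(\one,\iota)$ is its image under a diagram automorphism. Such automorphisms preserve $c$. For $j>\kappa(\omega)$, Lemma~\ref{lem:primes} then shows that a positive multiple of $\gamma_j(\one,\iota)$ is zero, as required.

Since $M(\mu')=M(\one)$ and $M$ is strictly decreasing, $\mu'=\one$. Let $\psi:J\to I$ send each entry of $\iota$ to the corresponding entry of $\iota'$. If $\psi(i)=\psi(i')$ with $i\ne i'$, then $M$ is constant on the path $\mu_i=\tau$, $\mu_{i'}=1/\tau$, where the other coordinates equal one. By \eqref{eq:M-size} its order of magnitude as $\tau\to0$ is $\tau^{1-N(\{i\})}$, which is unbounded. Hence $\psi$ is injective.

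For $S\subseteq J$, now put $\mu_i=\tau$ on $S$ and $\mu_i=1$ elsewhere. Then $M\asymp\tau^{-N(S)}$ as $\tau\to0$, and $M\asymp\tau^{-N_S}$ as $\tau\to\infty$. Therefore
\[
 N(\psi S)=N(S),\qquad N_{\psi S}=N_S\qquad(S\subseteq J).
\]

In type $A$, put $n=r+1$. The formula $N(\{i\})=i(n-i)$ gives $\psi(i)\in\{i,n-i\}$. The number of coroots involving both $i$ and $j$ is $N(\{i\})+N(\{j\})-N(\{i,j\})$, so it is also preserved. Suppose the values $\min(i,n-i)$ and $\min(j,n-j)$ are $a\leq b<n/2$. The number is then $a(n-b)$ if the two nodes lie in the same half of the diagram, and $ab$ otherwise. Hence $\psi$ is the restriction of the identity or of the reflection $i\mapsto n-i$.

In the other types, the last four nodes form the only four-element set with $N_S>10$. Thus $\psi$ permutes them. It preserves their Coxeter graph, which is determined by the numbers $N_{\{i,j\}}$. In types $B$ and $C$ it therefore fixes them. In type $D$ it fixes $r-2$, and it fixes $r-3$ because $N(\{r-3\})-N(\{r\})=3r-12\ne0$. After applying the diagram automorphism we may assume it fixes all four. Finally,
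\[
 N(\{i,j\})-N(\{j\})=i(j-i)\qquad(i\leq r-4,\quad j\in\{r-3,r-2\}).
\]
The difference of these two values is $i$, so $\psi(i)=i$.
\end{proof}

Let $J_l$ consist of the first $l$ entries of $\iota$. Let $B$ be the face of $C_0$ that is open in the flat $X_J=\{x:x_j=0\text{ for }j\in J\}$. Repeated use of Lemma~\ref{lem:wall} gives
\begin{equation}\label{eq:factor}
 c(\one,\iota;t)=c_B(\one|_{X_J})\prod_{l=1}^{|J|}\bigl(1-t^{N_{J_l}-N_{J_{l-1}}}\bigr).
\end{equation}
Here $c_B$ is computed in the restricted arrangement with $t_H=t^{m_H}$. The \emph{multiplicity} $m_H$ is the number of positive coroots that cut out $H$ in $X_J$.

\section{Classical types: a positivity criterion}\label{sec:criterion}
We use the usual $n$ orthogonal coordinates, with the following notation:
\[
\begin{array}{c|c|c|c}
 \Phi&n&P(m)&\nu\\\hline
 A_r&r+1&m(m-1)/2&1\\
 B_r,\ C_r&r&m^2&2\\
 D_r&r&m(m-1)&2
\end{array}
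\]
Thus $N=P(n)$, $n^2/4\leq N\leq r^2$, and $P(m+b)=P(m)+P(b)+\nu mb$.

Take positive integers with $a+1+b_1+\cdots+b_d=n$ and $d\geq1$. Outside type $A$, assume $a\geq4$. Let $U$ be the flat on which $a$ coordinates are zero, one coordinate equals $y_0$, and blocks of $b_1,\ldots,b_d$ coordinates have the common values $y_1,\ldots,y_d$. In type $A$, the common value of the $a$ coordinates is normalized to zero by translation. Then $k=\dim U=d+1$. The hyperplanes in $U$ and their multiplicities are
\[
\begin{array}{c|c|c|c|c}
 H&y_0=0&y_i=0&y_i=\pm y_0&y_i=\pm y_j\\\hline
 m_H&P(a+1)-P(a)&\nu ab_i+P(b_i)-\binom{b_i}2&b_i&b_ib_j
\end{array}
\]
for $i,j\geq1$, with the minus signs omitted in type $A$. Write $H_0=\{y_0=0\}$. Given exponents $s_H$, put $s(X)=\sum_{H\not\supseteq X}s_H$.

\begin{proposition}[Pole criterion]\label{prop:criterion}
Let $\omega$ be a root of unity of order greater than $2\max(a,b_1,\ldots,b_d)$. Suppose there are real numbers $s_H$ with $e^{i\pi s_H}=\omega^{m_H}$ such that:
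\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sum_{H\supseteq X}s_H<\codim X$ for every flat $X\ne U$ not contained in $H_0$;
\item $s(X)\geq\dim X$ for every flat $X\subseteq H_0$, with equality along a chain $0\ne X_1\subsetneq\cdots\subsetneq X_K=H_0$;
\item $0<s_{H_0}<1$.
\end{enumerate}
Then $\kappa(\omega)\geq K$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:slice} with $\mu=y_0$ and the perturbed exponents $s_H+\epsilon m_H$, for small $\epsilon>0$. Thus $t_H=t^{m_H}$ with $t=\omega e^{i\pi\epsilon}$, and $t_X^2\ne1$ for all nonzero flats. As $\epsilon\to0$, condition (ii) gives $\sigma-k\to s_{H_0}-1\in(-1,0)$. Hence $\sigma<k$, and the scalar on the left of \eqref{eq:slice} has a nonzero limit.

The density $F=f|y_0|^{\sigma-k}$ has degree $-k$, so its integral can be computed on any section of the rays. Divide each chamber into sectors $x_1\geq\cdots\geq x_k>0$, one for each ordering $v_1,\ldots,v_k$ of its generators. Use the section $x_k=1$, and put $\rho_l=x_l/x_{l+1}$ and $Y_l=\operatorname{span}(v_1,\ldots,v_l)$ for $l<k$. The measure is a constant times $\prod\rho_l^{l-1}\dd\rho_l$. Each $|\alpha_H|$ is comparable to the product of the $\rho_l$ with $Y_l\not\subseteq H$. Uniformly in $\epsilon$, the sector integral is therefore comparable to
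\[
 \prod_{l<k}\int_1^\infty\rho^{-\lambda(Y_l)-1}\dd\rho,\qquad
 \lambda(Y)=\begin{cases}
 s(Y)-\dim Y,&Y\subseteq H_0,\\
 \codim Y-\sum_{H\supseteq Y}s_H,&Y\not\subseteq H_0,
 \end{cases}
\]
where $\lambda$ is computed with the perturbed exponents.

By (i) and (ii), all these numbers are positive, so $F$ is integrable. In a positive chamber no $Y_l$ lies in $H_0$, and the integral stays bounded as $\epsilon\to0$. Every chain of flats is spanned by a chain of faces, so some sector has all of $X_1,\ldots,X_K$ among its $Y_l$. Since $\lambda(X_j)\asymp\epsilon$, we get $\int_\Sph F\gg\epsilon^{-K}$. Equation~\eqref{eq:slice} now shows that, for some positive chamber $B$, the rational function $c_B(y_0)$ has a pole of order at least $K$ at $t=\omega$.

The positive chambers are those in $\{y_0>0\}$ whose section $y_0=1$ is bounded. On them $0<y_i<y_0$ in type $A$, and $0<|y_i|<y_0$ in the other types. An element of $W$ makes all $y_i$ positive and arranges the blocks in decreasing order. In type $D$, a zero coordinate corrects the parity of the sign changes. This element carries $B$ to a face of $C_0$ spanning a flat $X_J$. It carries $y_0$ to the sum of the gaps, which is $\one|_{X_J}$. The set $J$ satisfies the hypothesis of Proposition~\ref{prop:rigid}.

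List $J$ in decreasing order. Each exponent $N_{J_l}-N_{J_{l-1}}$ in \eqref{eq:factor} then lies between $1$ and $2\max(a,b_1,\ldots,b_d)$. None of the corresponding factors vanishes at $\omega$. Thus $c(\one,\iota;t)$ has a pole of order at least $K$, and Proposition~\ref{prop:rigid} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $a=1$, $d=m$, all $b_i=4$, and $\omega=e^{i\pi/8}$. Assign the exponent $1/8$ to $H_0$, the exponent $1/2$ to $y_i=0$ and $y_i=y_0$, and the exponent $0$ to $y_i=y_j$. The multiplicities are $1$, $4$, and $16$, so $e^{i\pi s_H}=\omega^{m_H}$.

If $X\not\subseteq H_0$, each $y_i$ that equals $0$ or $y_0$ on $X$ contributes $1/2$ to the sum in (i) and $1$ to the codimension. This proves (i). If $X\subseteq H_0$, then $s(X)$ is the number of $y_i$ not identically zero on $X$, which is at least $\dim X$. Equality holds for the coordinate subspaces, which contain a chain of length $m$. Hence $\kappa(\omega)\geq m$. For every $q$ with denominator $8$, the number $e^{i\pi q}$ is conjugate to $\omega$, so Theorem~\ref{thm:period} applies.
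\end{proof}

\section{Classical types: construction of long flags}\label{sec:flags}
\subsection{Stable layers}
Let $g\geq2$ and $d=Kg$. Divide the blocks $b_1,\ldots,b_d$ into $K$ \emph{layers} of $g$ blocks each. Let $n_j$ be $n$ minus the total size of the first $j$ layers, so that $n_0=n$ and $n_K=a+1$. Let $X_j$ be the flat on which $y_0$ and the variables of all layers after the $j$th vanish. Then $\dim X_j=jg$, $X_0=0$, and $X_K=H_0$.

Assign a hyperplane $H\ne H_0$ to layer $j$ if it contains $X_{j-1}$ but not $X_j$. On $X_j/X_{j-1}=\R^g$, these hyperplanes induce $y_i=\pm y_{i'}$ with multiplicity $b_ib_{i'}$, and $y_i=0$ with total multiplicity
\[
 \phi(b_i)=\nu n_jb_i+P(b_i)-\binom{b_i}2.
\]
The total multiplicity of the layer is
\begin{equation}\label{eq:E}
 E=P(n_{j-1})-P(n_j)-\sum_{i\text{ in layer }j}\binom{b_i}2.
\end{equation}
Call the layer \emph{stable} if, for each flat $0\ne Y\ne\R^g$ of this arrangement, the hyperplanes containing $Y$ have total multiplicity less than $(E/g)\codim Y$.

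\begin{lemma}[Exponents from stable layers]\label{lem:layers}
If all $K$ layers are stable and have the same total multiplicity $E$, then $s_H=m_Hg/E$ satisfies conditions \textup{(i)--(iii)} of Proposition~\ref{prop:criterion}.
\end{lemma}
\begin{proof}
Fix a flat $X$ of $U$. Let $\mathcal H_j$ be the set of hyperplanes of layer $j$ containing $X$, and let $k_j$ be the rank of their induced equations on $X_j/X_{j-1}$. The equations are triangular with respect to the $X_j$. Hence $\codim X\geq\sum k_j$, and $\codim X\geq1+\sum k_j$ if $X\subseteq H_0$. Stability gives $\sum_{H\in\mathcal H_j}s_H\leq k_j$, with equality only when $\mathcal H_j$ is empty or is the whole layer.

A whole layer includes both $y_i=0$ and $y_i=y_0$, so it cannot occur when $X\not\subseteq H_0$. This proves (i). If $X\subseteq H_0$, then $s(X)\geq Kg-\sum k_j\geq\dim X$. Also $s(X_j)=jg$, which proves (ii). For a block $b_i$ of the last layer,
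\[
 0<m_{H_0}=P(n_K)-P(n_K-1)\leq\phi(1)\leq\phi(b_i)<E/g,
\]
and (iii) follows.
\end{proof}

\begin{lemma}[Nearly equal blocks are stable]\label{lem:stable}
Let layer $j$ have total size $b$, smallest block $b_-$, and largest block $b_+$. It is stable if
\[
 b_+\leq n_j,\qquad \frac{b_+}{b_-}\leq1+\eta,\qquad\text{where }\eta=\frac b{20n_{j-1}}.
\]
\end{lemma}
\begin{proof}
A flat is defined by setting one set of variables to zero and making the variables in other disjoint sets equal up to sign. Multiplicities and codimensions add over these sets, so we treat one set $S$, of size $v$. Write $e(S)$ for the sum of $b_ib_{i'}$ over pairs in $S$, and $e$ for this sum over the whole layer.

If the variables in $S$ vanish, the codimension is $v$, with $1\leq v<g$. The multiplicity is $E(S)=\sum_{i\in S}\phi(b_i)+\nu e(S)$, and
\[
 \frac{E(S)}v\leq\phi(b_+)+\frac{\nu(v-1)}2b_+^2,\qquad
 \frac{E-E(S)}{g-v}\geq\phi(b_-)+\frac{\nu(v-1)}2b_-^2+\frac{\nu g}2b_-^2.
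\]
The polynomial $\phi(x)+\nu(v-1)x^2/2$ has degree at most two and nonnegative coefficients. Its value at $b_-$ is at most $\nu b_-(n_j+vb_-)\leq\nu b_-n_{j-1}$. Passing from $b_-$ to $b_+$ therefore increases it by at most $3\eta\nu b_-n_{j-1}=3\nu b_-b/20$. This is less than $\nu gb_-^2/2$, since $b\leq2gb_-$. The first displayed ratio is thus smaller than the second, so $E(S)/v<E/g$.

If the variables in $S$ agree up to sign, the codimension is $v-1\geq1$ and the multiplicity is $e(S)$. For $v<g$, the inequality $b_+^2\leq2b_-^2$ gives
\[
 \frac{e(S)}{v-1}\leq\frac v2b_+^2\leq\frac{g+v-1}2b_-^2\leq\frac{e-e(S)}{g-v}.
\]
For every $v\leq g$ we conclude that
\[
 \frac{e(S)}{v-1}\leq\frac e{g-1}\leq\frac eg+\frac{b_+^2}2<\frac eg+n_jb_-\leq\frac Eg.\qedhere
\]
\end{proof}

\subsection{Layers with prescribed multiplicity}
\begin{lemma}[Existence of stable layers]\label{lem:existence}
Put $c_0=10^{-16}$. Let $g,E,K$ be positive integers with
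\begin{equation}\label{eq:hyp}
 E\geq\frac N{40K},\qquad 20\leq g\leq\frac{c_0n}{K^4},\qquad KE+\frac{2n^2}g\leq N.
\end{equation}
Then there are $K$ stable layers, each with $g$ blocks and total multiplicity $E$, such that $n_K\geq5$.
\end{lemma}
\begin{proof}
We construct the layers in order, so that a layer of total size $b$ satisfies $\sum\binom{b_i}2\leq b^2/g$. Suppose $j-1$ layers have been chosen, and put $m=n_{j-1}$. Summing \eqref{eq:E} gives
\begin{equation}\label{eq:room}
 P(m)\geq N-(j-1)E-(n-m)^2/g.
\end{equation}
For $0\leq b\leq m$, split $b$ into $g$ nonnegative integers $b_i^0$ differing by at most one. Define the excess
\[
 x(b)=P(m)-P(m-b)-\sum_i\binom{b_i^0}2-E.
\]
Then $x(0)<0$. The sum of binomial coefficients is at most $b^2/(2g)$, so \eqref{eq:hyp} and \eqref{eq:room} give $x(m)\geq0$. Choose the least $b$ with $x(b)\geq0$. The increments of $P$ on $[0,n]$ are at most $2n$, and hence
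\[
 0\leq x(b)<2n,\qquad b\geq\frac E{2n}\geq\frac n{320K}.
\]

Put $Y=\lceil\sqrt{8n/g}\,\rceil$. Divide $x(b)$ by $Y^2$ and apply the four-square theorem to the remainder. This writes $x(b)$ as a sum of at most $g/4+4$ squares $w^2$ with $0\leq w\leq Y$. The $b_i^0$ contain at least $(g-2)/2\geq g/4+4$ disjoint pairs of equal numbers. For each square, increase one member of a pair by $w$ and decrease the other by $w$. This preserves $b$ and raises the sum of binomial coefficients by $w^2$. The resulting integers $b_i$ satisfy \eqref{eq:E} with $n_j=m-b$.

We have $|b_i-b/g|\leq Y+1\leq5\sqrt{n/g}$, so
\[
 \left|\frac{gb_i}b-1\right|\leq1600K\sqrt{g/n}\leq\frac{1600\sqrt{c_0}}K.
\]
In particular all $b_i$ are positive, $b_+\leq2b/g$, and
\[
 \frac{b_+}{b_-}\leq1+\frac1{6400K}\leq1+\frac b{20m}.
\]
Also $\sum\binom{b_i}2\leq bb_+/2\leq b^2/g$, as required for the induction. Summing \eqref{eq:E} once more gives $n_j^2\geq P(n_j)\geq N-jE-n^2/g\geq n^2/g$. Thus $n_j\geq n/\sqrt g\geq\max(b_+,5)$, and Lemma~\ref{lem:stable} shows that the layer is stable.
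\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Take $A_0$ sufficiently large in terms of $c_0$. Condition~\eqref{eq:range} and $N\leq r^2$ imply $K^5\leq r/(2A_0)$.

For $u$ prime to $D$, the order of $e^{i\pi u/D}$ is $2D$ if $u$ is odd and $D$ if $u$ is even. By Theorem~\ref{thm:period}, it suffices to treat one numerator of each parity that occurs. We find such a $u$, and an integer $l$, for which $(g,E)=(lu,lD)$ satisfies \eqref{eq:hyp}.

Suppose first that $D\leq N/(40K)$. Take $u=1$ or $2$, and $l=\lfloor N/(2KD)\rfloor\geq20$. Then
\[
 \frac N{4K}\leq E\leq\frac N{2K},\qquad
 20\leq g\leq\frac N{KD}\leq\frac r{A_0K^5},\qquad
 \frac{2n^2}g\leq\frac N2,
\]
which gives \eqref{eq:hyp}.

Suppose next that $D>N/(40K)$. Take $l=1$ and put $G=2^{-11}c_0n/K^4$. Since $n/K^4\geq(2A_0)^{4/5}n^{1/5}$, we have $G\geq20n^{1/5}$. Bertrand's postulate gives ten primes in $(G,2^{10}G]$. Their product exceeds $n^2\geq D$, so one of them, $p$, does not divide $D$. Take $u=p$ or $2p$. Then $G<g\leq c_0n/K^4$, and
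\[
 \frac{2n^2}g\leq\frac{2^{12}K^4n}{c_0}\leq A_0K^5r\leq N-KD.
\]
Again \eqref{eq:hyp} holds.

In both cases Lemmas~\ref{lem:existence} and~\ref{lem:layers} give blocks with $a\geq4$ and exponents $s_H=m_Hu/D$ satisfying (i)--(iii). The order of $\omega=e^{i\pi u/D}$ is at least $D>2n$. Proposition~\ref{prop:criterion} gives $\kappa(\omega)\geq K$. If $D\geq N/(K+1)$, Theorem~\ref{thm:period} also gives $\kappa(\omega)\leq\lfloor(N-1)/D\rfloor\leq K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
The function $\Theta_\Phi(e^{i\pi s})$ has $\deg\Theta_\Phi$ zeros in each period of length two. The first assertion therefore follows from Theorem~\ref{thm:period}, as does $\deg\Theta_\Phi\leq N(N-1)$.

Modulo $2$ there are $2\varphi(D)$ rational numbers with denominator $D$, where $\varphi$ is Euler's function. Recall that $\sum_{D\leq x}2\varphi(D)=6x^2/\pi^2+O(x\log 2x)$. Condition~\eqref{eq:range} omits $O(K^4r)$ of the integers $D\leq N/K$. For $1\leq K_0\leq r$, Theorem~\ref{thm:orders} thus gives
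\begin{align*}
 \deg\Theta_\Phi=\sum_{K\geq1}\#\{\omega:\kappa(\omega)\geq K\}
 &\geq\sum_{K\leq K_0}\left(\frac{6N^2}{\pi^2K^2}-O(K^3rN)\right)\\
 &=N^2\bigl(1-O(K_0^{-1})-O(K_0^4/r)\bigr).
\end{align*}
Take $K_0=\lfloor r^{1/5}\rfloor$.
\end{proof}

\section{Conclusion}
Theorem~\ref{thm:period} describes all but finitely many poles of every Witten zeta function by one polynomial. Theorem~\ref{thm:orders} and Corollary~\ref{cor:density} determine a proportion $1-O(r^{-1/5})$ of that polynomial in the classical types. The cancellations seen in small rank therefore affect a vanishing proportion of the negative candidates as the rank grows.

We have not determined the finite exceptional sets, and we make no assertion about poles on the positive axis. We also have no closed formula for all of $\Theta_\Phi$. It divides the least common denominator of the finitely many functions $c(\mu;t)$, and in the classical types it is divisible by the denominators isolated in Proposition~\ref{prop:rigid}. Whether it always equals that least common denominator remains open.

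\end{document}
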